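\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{THE TWO GLASS TRANSITIONS OF A DILUTE DISORDERED LATTICE GAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the phases of the lattice gas with infinite-ranged, zero-mean
Gaussian couplings at every sufficiently small fixed density $\rho$ and at
every temperature. No replica ansatz is assumed. We prove that the Parisi
measure changes type exactly twice. The replica symmetric solution is exact
down to $T_K\sim\frac12\sqrt{\rho/\ln(1/\rho)}$, where a one-step glass
appears with a jump of the overlap. The one-step solution is exact down to
$T_G\sim e^{-3/8}\rho^{5/8}/(6\sqrt{2\pi})$. At all lower temperatures the
support is an isolated point together with an interval. Full replica symmetry
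breaking thus persists at arbitrarily small density, where it had been
predicted to disappear.
\end{abstract}

\newpage

With uniform couplings, spins $\sigma=\pm1$ and occupation numbers $\tau=0,1$
describe the same system. With quenched random couplings they do not, because
passing from one to the other generates a random field correlated with the
couplings. For this reason Russo \cite{R1} studied the Sherrington--Kirkpatrick
(SK) Hamiltonian \cite{SK} with occupation numbers. In the replica symmetric
(RS) approximation he found a first-order liquid--gas line, and he suggested
that replica symmetry breaking (RSB) would produce a glass. He then examined
local stability, and one-step breaking (1RSB) at zero temperature \cite{R2}.

The free energy is now known to obey a Parisi formula \cite{P1,P2}, but the
formula does not say what its minimizer looks like. At fixed density the model
is the problem of the principal submatrix with largest average. In that
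setting there are a variational formula for the ground state \cite{GJS} and
related upper bounds \cite{St}. The most detailed picture is the replica
calculation of Erba, Krzakala, P\'erez Ortiz and Zdeborov\'a \cite{EKPZ}. They
predict a 1RSB phase at small density, approaching the random energy model
\cite{De} as $\rho\to0$. They also predict that the full RSB phase ceases to
exist below a tricritical density, estimated between $10^{-4}$ and
$2\cdot10^{-3}$.

For $\pm1$ spins the structure of the minimizer has recently been settled, by
Lopatto for the SK model \cite{L1,L2} and by Zhou for the pure $p$-spin model
\cite{Z}. Here we settle it for the dilute lattice gas. We prove the first
prediction of \cite{EKPZ}, disprove the second, and locate both transitions.

We take $N$ sites with $\tau_k\in\{0,1\}$, and independent Gaussian couplings
$\phi_{kl}$ of mean zero and variance $1/N$. With $\beta=1/T$, the quantity to
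be computed is
\begin{equation}
 F(\beta,\rho)=\lim_{N\to\infty}\frac1N\,\E\ln
 \sum_{\sum_k\tau_k=\lfloor\rho N\rfloor}
 \exp\Big(\beta\sum_{k<l}\phi_{kl}\tau_k\tau_l\Big).
\end{equation}
We write
\[
 L=\ln\frac1\rho,\qquad \eta=-\rho\ln\rho-(1-\rho)\ln(1-\rho),\qquad
 \psi(x)=\ln(1+e^x),\qquad \ell=\psi'.
\]
The letters $\xi,\xi_0$ denote standard Gaussian variables, and
$\mathcal N_v$ is the centred Gaussian density of variance $v$.

An overlap $q\in[0,\rho]$ will be measured by $s=\beta^2q\in[0,S]$, where
$S=\beta^2\rho$. For a probability measure $\mu$ on $[0,S]$, put
$\alpha(s)=\mu([0,s])$ and solve
\begin{equation}\label{pde}
 \Psi_s+\half\big[\Psi_{xx}-\alpha\Psi_x(1-\Psi_x)\big]=0,
 \qquad \Psi(S,x)=\psi(x).
\end{equation}
The self-overlap of our variables is the density. Panchenko's formula at fixed
self-overlap \cite{P1}, \cite[Theorem 2]{P2} therefore gives
\begin{equation}\label{parisi}
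 F=\min_{\mu,h}P(\mu,h),\qquad
 P=\Psi(0,h)-\rho h+\frac\rho2\int_0^S\Big(1-\frac sS\Big)\alpha(s)\,ds .
\end{equation}
We have shifted the usual field variable by $\half\int_s^S\alpha$. The cited
formula allows a density window of vanishing width $\epsilon$. This makes no
difference: changing $\epsilon N$ sites changes the energy by
$O(N\sqrt\epsilon)$ and the entropy by $O(N\epsilon|\ln\epsilon|)$. When $\mu$
is a point mass, $P$ is the fixed-density form of the RS functional of
\cite{R1}. The minimizing $\mu$ is the Parisi measure.

\medskip\noindent
{\bf Theorem.} {\em There are constants $\rho_0,c>0$ with the following
property. For each $0<\rho<\rho_0$ there are temperatures $T_K>T_G>0$ such that
the support of the Parisi measure, in the variable $q$, is
\[
 \begin{array}{ll}
 \{q_0\} & \mbox{for } T\ge T_K,\\[2pt]
 \{q_0,q_1\} & \mbox{for } T_G\le T<T_K,\\[2pt]
 \{q_0\}\cup[q_1,q_2],\quad q_1<q_2<\rho,\qquad & \mbox{for } 0<T<T_G.
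 \end{array}
\]
As $\rho\to0$,
\begin{equation}\label{temps}
 T_K=\frac12\sqrt{\frac{\rho}{L+1}}\,\big(1+O(\rho^c)\big),\qquad
 T_G=\frac{e^{-3/8}}{6\sqrt{2\pi}}\;\rho^{5/8}\big(1+O(1/L)\big).
\end{equation}
Uniformly in $T$ one has $q_0=\rho^2(1+O(\rho L))$. Uniformly in $T<T_K$ one has
$q_1=\rho(1-O(\rho^{1/8}))$, the mass at $q_0$ is $(T/T_K)(1+O(\rho^c))$, and
$F=\beta\rho\sqrt\eta\,(1+O(\rho^c))$.}
\medskip

The proof has four stages. We establish some inequalities for $\Psi$, confine
the support to two narrow windows, exclude gaps inside each window, and count
the transitions. Throughout, $\rho$ is small. The positive constants $K,c$,
and those implicit in $O(\cdot)$, may change from line to line but do not
depend on $\rho$, $T$ or $\mu$.

Put $M=\Psi_x$, $B=M-\half$ and $C=\Psi_{xx}$. Up to a rescaling and an added
function of $s$, the function $u=\Psi-x/2$ solves the Parisi equation of the SK
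model. The following facts therefore carry over.

(a) The function $u$ is even in $x$, and $0<M<1$, $C>0$. The $x$-derivatives of
$u$ of positive order are bounded and continuous. The function $u$ and these
derivatives converge uniformly when $\mu$ converges weakly \cite{AC1}. The
functional $P$ is jointly strictly convex, so its minimizer is unique
\cite[Section 3]{AC2}.

(b) Let $dX=\alpha B(s,X)\,ds+dW$ with $X_0=h$, and evaluate functions at
$(s,X_s)$ inside expectations. Then $M$ is a martingale, and $\Gamma(s)=\E M^2$
satisfies
\begin{equation}\label{gam}
 \begin{gathered}
 \Gamma'=\E C^2,\qquad \Gamma''=\E(C_x^2-2\alpha C^3),\\
 \Gamma'''=\E(C_{xx}^2-12\alpha CC_x^2+6\alpha^2C^4).
 \end{gathered}
\end{equation}
The second formula holds in integrated form, and the third on open intervals
where $\alpha$ is constant (see \cite{AC1} and \cite[Section 2]{L2}).

(c) The optimal $h$ solves $M(0,h)=\rho$. At this $h$, the derivative of $P$ in
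the direction $\nu-\mu$ is $\frac\rho2\int G\,d(\nu-\mu)$ \cite{Ch,JT}, where
\[
 G(s)=\int_0^s\Big(\frac{s'}S-\gamma(s')\Big)ds',\qquad \gamma=\Gamma/\rho .
\]

By convexity, $\mu$ is the Parisi measure exactly when it is carried by the
global minima of $G$. Since $G'(0)<0<G'(S)$, each such minimum satisfies
\begin{equation}\label{opt}
 \gamma(s)=s/S,\qquad \Lambda(s):=S\gamma'(s)=\beta^2\E C^2\le1 .
\end{equation}

On an interval $[s,s')$ where $\alpha$ equals a constant $m>0$, set $y=mx$,
$v=m^2(s'-s)$ and $Z=e^{m\Psi}$. Equation (\ref{pde}) becomes linear:
\begin{equation}\label{CH}
 Z(s,y)=\E\,Z(s',y-v/2+\sqrt v\,\xi).
\end{equation}
The transition density of $mX$ is then
\begin{equation}\label{trans}
 \mathcal N_v(y'-y+v/2)\,Z(s',y')/Z(s,y).
\end{equation}
For $m=0$, (\ref{pde}) is the backward heat equation and $X$ is a Brownian
motion.

\bigskip
We begin with the shape of $\Psi$. Define
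\[
 z=-C_x/C,\qquad a=2\alpha C,\qquad j=z_x-a .
\]
{\em For every $\mu$, every $s\le s'$ and every $x\ge0$,}
\begin{gather}
 j\ge0,\qquad -zj\le j_x\le\half zj,\qquad 2\alpha B\le z\le1,\label{shape}\\
 \alpha M(1-M)\le C\le M(1-M),\qquad C(s,x)\le C(s,0)\le C(s',0).\label{Cb}
\end{gather}
Inequalities of this kind, notably $j\ge0$ and $j_x\le zj/2$, and their proof
by the maximum principle, are due to Lopatto \cite{L1}. We derive the version
that we need.

By (a) we may assume that $\mu$ has finite support. Iterating (\ref{CH}) shows
that $\Psi$ is a smooth function of $e^x\in[0,\infty)$, with positive
derivative at $0$. By this and symmetry, $C$ is a smooth function of $(s,B)$
between atoms, up to and including $B=\pm\half$. At those endpoints $C=0$ and
$C_B=\mp1$. In these coordinates
\[
 z=-C_B,\qquad j=CJ,\qquad C_s=\half C^2J,\qquad
 \mbox{where } J=-C_{BB}-2\alpha .
\]
Put $J_1=J_B$, $J_2=3zJ-2CJ_B$ and $b=z^2-Cz_B$. Differentiation gives
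\begin{align*}
 -\partial_sJ&=\half C^2J_{BB}-2CzJ_B+bJ,\\
 -\partial_sJ_1&=\half C^2(J_1)_{BB}-3Cz(J_1)_B+(3b-CJ)J_1+3z(J+2\alpha)J,\\
 -\partial_sJ_2&=\half C^2(J_2)_{BB}-2Cz(J_2)_B+(b-\tfrac32CJ)J_2
 +\tfrac32CzJ^2 .
\end{align*}
The coefficients are bounded, and those of the derivative terms vanish at
$B=\pm\half$. The maximum principle therefore needs no boundary condition
there.

At $s=S$ we have $C=\frac14-B^2$, so $J$ is a nonnegative constant. When $s$
decreases through an atom, $J$ increases by a constant. The first equation now
gives $J\ge0$, and so $z\ge2\alpha B$ for $B\ge0$. On $[0,\half]$, the functions
$J_1$ and $J_2$ start nonnegative, do not decrease at these jumps, vanish at
$B=0$, and have nonnegative sources. Hence they stay nonnegative. Since
$j_x=-zj+C^2J_1$, the bounds on $j_x$ follow.

For the remaining bounds, note that $z$ increases to $1$ and that $C_s\ge0$ at
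fixed $B$. Moreover $C-\alpha(\frac14-B^2)$ is concave in $B$ and vanishes at
$\pm\half$. This proves (\ref{shape}) and (\ref{Cb}).

\bigskip
We now confine the support. Let
\[
 \delta=\rho^{1/1000},\qquad I_-=[0,\delta S],\qquad I_+=[(1-\delta)S,S].
\]
For a measure carried by $I_-\cup I_+$, write $m=\mu(I_-)$ and $\Theta=m^2S$.
Call it admissible if $m=1$ when $S\le3.5L$, and if $3L\le\Theta\le5L$ when
$S>3.5L$. Admissible measures form a compact convex set. {\em We claim that the
minimizer of $P$ over this set is the Parisi measure.}

Take any admissible $\mu$, and use $y=mx$ and $Z=e^{m\Psi}$. By comparison, the
solution of (\ref{pde}) decreases when $\alpha$ increases. The functions
$\psi(x)$ and $\psi(mx)/m\ge\psi(x)$ are stationary solutions for $\alpha=1$
and $\alpha=m$ respectively. Using also the lower bound on $C$ in (\ref{Cb}),
we get for $s\ge\delta S$
\begin{equation}\label{Zb}
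 \begin{gathered}
 \max(1,e^y)\le Z\le1+e^y,\\
 M\le\min(1,e^y),\qquad 1-M\le\min(1,e^{-y}).
 \end{gathered}
\end{equation}
Thus $\Delta=1+e^y-Z$ lies between $0$ and $e^{3y/4}$. Between the windows it
obeys (\ref{CH}), and it vanishes if $m=1$. We use the identity
\[
 e^{3y'/4}\mathcal N_v(y'-y+v/2)=e^{3y/4-3v/32}\mathcal N_v(y'-y-v/4).
\]
It shows that, if $|f(y)|\le Ke^{3y/4}$ and $v\ge3L-1$, then
\begin{equation}\label{smooth}
 \E f(y-v/2+\sqrt v\,\xi)=O(\rho^{9/32}e^{3y/4}),
\end{equation}
with the same bound for each derivative in $y$ and $v$. This applies to
$\Delta$ at $s=\delta S$, where $M=\ell(y)+(\ell(y)\Delta-\Delta_y)/Z$.

Over $I_-$ the process $mX$ moves by a Gaussian of variance at most $5\delta L$,
plus a drift of size at most $5\delta L$. The martingale property then gives
\[
 M(0,x)=\ell(y)\big(1+O(\rho^c)\big)+O(\rho^{9/32}e^{3y/4}).
\]
Since $M(0,\cdot)$ is increasing and $\frac9{32}+\frac34>1$, the optimal $h$
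satisfies
\begin{equation}\label{y0}
 y_0:=mh=-L+O(\rho^c).
\end{equation}
Integrating $M(0,\cdot)$ from $-\infty$ to $h$ gives
$m\Psi(0,h)=\rho(1+O(\rho^c))$. As $\alpha\ge m$ beyond $I_-$, we obtain
\begin{equation}\label{val}
 \min_hP(\mu,h)\ge\Big(\frac\eta m+\frac{\rho Sm}4\Big)\big(1-O(\rho^c)\big).
\end{equation}
The matching upper bound holds for an admissible measure with atoms only at $0$
and $S$.

The first bracket in (\ref{val}) equals $\sqrt{\eta\rho S}\,\cosh\ln(m/\bar m)$,
where $\bar m^2=4\eta/(\rho S)$. The value $m=\min(1,\bar m)$ is admissible.
Hence the restricted minimizer has
\begin{equation}\label{m}
 m=\min(1,\bar m)\big(1+O(\rho^c)\big),\qquad
 \Theta=\min(S,4L+4)+O(\rho^c).
\end{equation}
For $S>3.5L$ this gives $3.4L\le\Theta\le4.1L$, so the constraint on $\Theta$ is
inactive. By (c), the restricted minimizer is carried by the minima of $G$ over
$I_-\cup I_+$. For $S\le3.5L$ it is carried by the minima over $I_-$.

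It remains to check that these minima are global. For $0\le\lambda\le1$,
(\ref{Zb}) gives $ZM^2\le2e^{(1+\lambda)y}$ and
$ZM(1-M)\le2e^{(1-\lambda)y}$. Note that $\E M(1-M)=\rho(1-\gamma)$. For $s$
between the windows and $\theta=m^2s$, equations (\ref{trans}) and (\ref{y0})
yield
\begin{equation}\label{gb}
 \gamma(s)\le Ke^{-\lambda[L-(1+\lambda)\theta/2]},\qquad
 1-\gamma(s)\le Ke^{\lambda[L-(1-\lambda)\theta/2]}.
\end{equation}
With $\lambda=1/20$ we find $\gamma<\delta/2$ for $\theta\le1.8L$, and
$\gamma>1-\delta/2$ for $\theta\ge2.2L$. Write $t=s/S$.

If $S\le3.5L$, then $G$ increases on $\delta\le t\le0.51$. For $t\ge0.51$,
\[
 [G(s)-G(\delta S)]/S\ge t^2/2-(t-0.51)-\delta>0 .
\]
If $S>3.5L$, put $t_-=1.8L/\Theta>0.43$ and $t_+=11t_-/9<0.65$. Then $G$
increases on $\delta\le t\le t_-$ and decreases on $t_+\le t\le1-\delta$. For
$t_-\le t\le t_+$,
\[
 [G(s)-G(\delta S)]/S\ge t^2/2-2t/11-\delta>0 .
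\]
This proves the claim. From now on $\mu$ is the Parisi measure.

\bigskip
Next we look inside the windows. {\em In $I_-$ the function $G$ has a single
minimum $s_0$.} Indeed, at $s=\delta S$ we have $C\le m(e^y+|\Delta_{yy}|)$.
This gives $\Gamma'(\delta S)\le Km^2\rho^2$ and $C(\delta S,0)\le Km$. By
(\ref{gam}) and (\ref{Cb}), $\Gamma''\ge-Km^2\Gamma'$ on $I_-$. Consequently
\begin{equation}\label{low}
 \Lambda\le K\rho L\quad\mbox{on } I_- ,
\end{equation}
and $G$ is strictly convex there. Since $\gamma(0)=\rho$, (\ref{opt}) also
gives $s_0/S=\rho(1+O(\rho L))$.

{\em The support in $I_+$ is empty, a point or an interval.} We may assume
$m<1$. Suppose first that $m\ge\rho^{1/100}$. By (\ref{Cb}),
$\gamma'\le1-\gamma$. Since $\gamma$ increases, (\ref{gb}) with $\lambda=1/4$
gives
\begin{equation}\label{high}
 \Lambda\le KL\rho^{1/32-1/50}<1\quad\mbox{on } I_+ .
\end{equation}
So there is at most one support point in $I_+$.

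Suppose now that $m<\rho^{1/100}$, and that the support has a gap with both
ends in $I_+$. By (\ref{opt}), $\Lambda$ is at most $1$ at the ends and has mean
$1$ over the gap. It therefore attains its maximum at an interior point, where
$\Gamma''=0$ and $\Gamma'''\le0$. We shall contradict this by proving that,
inside the gap,
\begin{equation}\label{cross}
 \Gamma''=0\quad\Longrightarrow\quad\Gamma'''>0 .
\end{equation}

This is the strategy of \cite{L1,L2}, but neither result covers our case. The
first requires $h=0$. The second assumes $\E B^2\le s\,\E C^2$, whereas on our
support the left side is near $\frac14$ and the right side is at most $\rho$.
We shall show that the zero-field properties of the law of $X$ hold in $I_+$ up
to small errors, and then prove (\ref{cross}) with a margin that absorbs them.

Let $p$ be the density of $X_s$, and put
\[
 \bar p(x)=p(x)+p(-x),\qquad V=\alpha B-\bar p_x/\bar p .
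\]
We claim that in the gap, for $x\ge0$ and with $\kappa=Km$,
\begin{equation}\label{V}
 V\ge-\kappa,\qquad -\kappa^2\le V_x\le\kappa^2+\alpha C(s,0),\qquad
 V_{xx}\le\kappa^3 .
\end{equation}
Iterating (\ref{trans}) and using (a) gives
\begin{equation}\label{bridge}
 p(x)\propto e^{\alpha u(s,x)-x^2/2s}f(x),\qquad
 f(x)=e^{hx/s}\,\E\exp\Big(-\int_{[0,s]}u(s',\widetilde W_{s'})\,\mu(ds')\Big),
\end{equation}
where $\widetilde W$ is a Brownian bridge from $h$ to $x$. This formula shows
that $V-x/s$ and its $x$-derivatives are bounded. It also shows that they
converge when the part of $\mu$ in $I_+$ is approximated by finitely supported
measures with the same gap. So we may assume finite support in proving
(\ref{V}).

Just before $s=(1-\delta)S$, only the atom at $s_0$ enters (\ref{bridge}).
There $\widetilde W_{s_0}$ has mean $h+s_0(x-h)/s$ and variance
$\sigma^2=s_0(1-s_0/s)$. We have
\[
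 |u_x|\le\half,\qquad m\sigma\le1,\qquad s_0/(s\sigma)\le m,\qquad
 |h|/s\le m,\qquad 1/s\le m^2 .
\]
Differentiating the Gaussian density of $\widetilde W_{s_0}$ gives
$|f^{(i)}|\le Km^if$ for $i\le3$. The same bounds hold for $f(x)+f(-x)$. Hence
at this time $V\ge-Km$ for $x\ge0$, $|V_x|\le Km^2$ and $|V_{xx}|\le Km^3$.

Between later atoms, $\bar pe^{-\alpha u}$ solves the heat equation up to a
factor depending on $s$. With
$\mathcal D=\partial_s-\half\partial_x^2+V\partial_x$, this gives
\[
 \mathcal DV=0,\qquad \mathcal DV_x=-V_x^2,\qquad
 \mathcal DV_{xx}=-3V_xV_{xx}.
\]
The use of the last equation goes back to Ellis and Newman \cite{EN}. At an
atom of mass $\epsilon$, the functions $V,V_x,V_{xx}$ change by $\epsilon B$,
$\epsilon C$ and $\epsilon C_x$. For $x\ge0$ the first two changes are
nonnegative and the third is nonpositive. By (\ref{Cb}), the jumps of $V_x$ add
up to at most $\alpha C(s,0)$.

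Apply the maximum principle to $V_x$ on the line, and to the odd functions $V$
and $V_{xx}$ on the half-line. The elapsed time is at most $\delta S$, and
$m^2\delta S\le5\delta L$ is small. The right-hand sides therefore cost at most
a factor $2$ in the initial bounds. This proves (\ref{V}).

The scale with which $\kappa$ must be compared is $\sqrt A$, where $A=z_x(s,0)$.
By (\ref{shape}) and $a_x=-az$, we have $-zz_x\le z_{xx}\le\half zz_x$ and
$j_x\le\half zz_x$. Hence
\begin{equation}\label{ric}
 A-z^2/2\le z_x\le A+z^2/4,\qquad j\le j(0)+z^2/4 .
\end{equation}
It follows that $C\ge C(s,0)\cos^4(\sqrt A\,x/2)\ge C(s,0)/2$ on
$[0,A^{-1/2}]$. Since $\int_0^\infty C\,dx=\half$, we get $C(s,0)\le\sqrt A$.
On the other hand, $B\le C(s,0)x$ and comparison with $\alpha=0$ give
\[
 \frac1{8C(s,0)}\le\int_0^\infty(\half-B)\,dx=\Psi(s,0)\le1+\sqrt{\delta S}.
\]
Therefore $\varepsilon:=\kappa/\sqrt A\le K(m+\sqrt{\delta L})$, which tends to
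zero with $\rho$ uniformly in the temperature.

Change the unit of $x$ so that $A=1$. This divides $z,V,\alpha B$ by $\sqrt A$
and $a,j$ by $A$. By (\ref{ric}), $z\ge\half\min(x,1)$. Put $n=z-\alpha B+V$.
Then (\ref{shape}) and (\ref{V}) give
\begin{equation}\label{n}
 \begin{gathered}
 V\ge-2\varepsilon z,\qquad -\varepsilon^2\le V_x\le1,\qquad
 V_{xx}\le\varepsilon^3,\\
 2n-z\ge-4\varepsilon z,\qquad n\ge0.4z,\qquad n_x=j+a/2+V_x .
 \end{gathered}
\end{equation}
Let $\av{\cdot}$ be the average over $x>0$ with probability density
$w\propto\bar pC^2$. We have $-w_x/w=z+n$. Hence
$\av{f_x}=\av{f\,(z+n)}$ for the odd functions $f$ used below; the Gaussian
tail of $w$ removes the terms at infinity.

Put $\omega=z^2-a$. The condition $\Gamma''=0$ reads $\av\omega=0$. Since
$\omega_x=z(3a+2j)\ge0$, the function
\[
 R(x)=\frac1{w(x)}\int_x^\infty\omega w\,dx'
\]
is nonnegative, vanishes at $0$, and satisfies $\av{\omega f}=\av{Rf_x}$.
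Introduce
\[
 D=\half zj-j_x\ge0,\qquad Q=n^2-zn-n_x,\qquad
 \zeta=\omega_x-2z\omega=z(5a+2j-2z^2).
\]
By (\ref{gam}), $\Gamma'''$ is a positive multiple of $\av\Omega$, where
\[
 \Omega=(z^2-z_x)^2-6az^2+\tfrac32a^2
 =\half(\zeta_x-z\zeta)+\tfrac32j\omega+zD .
\]
The second equality follows by expansion, using $z_x=a+j$ and $a_x=-az$.
Integration by parts with $f=\zeta$ and with $f=\omega n$ gives
$\av{\zeta_x-z\zeta}=\av{\zeta n}=\av{\omega Q}$. Also
\[
 (Q+3j)_x=jn+(2n-z)V_x-V_{xx}-2D .
\]
We arrive at a rearranged form of the covariance identity of \cite{L1}:
\begin{equation}\label{id}
 \av\Omega=\av{(z-R)D}
 +\half\big\langle R\,[\,jn+(2n-z)V_x-V_{xx}]\big\rangle .
\end{equation}

We first show that $R\le z$. The function $w(R-z)$ vanishes at $0$ and at
infinity, and its derivative is $w(zn-j)$. At a positive zero of $zn-j$,
(\ref{ric}) and (\ref{n}) give $z_x\ge\max(1-z^2/2,\,0.4z^2)\ge4/9$. At such a
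zero, therefore,
\[
 (zn-j)_x\ge z(z_x/2+V_x)>0 .
\]
So $zn-j$ can change sign only once, from negative to positive. Hence $R\le z$,
and the first term of (\ref{id}) is nonnegative.

Next we bound the error terms. We have
\begin{equation}\label{mom}
 \av{z^2}=\av a\le a(0)\le1,\qquad
 0.4\av{z^2}\le\av{zn}=\av j\le j(0)+\tfrac14\av{z^2}\le2 .
\end{equation}
By (\ref{n}) and $0\le R\le z$,
\[
 \big\langle R\,[(2n-z)V_x-V_{xx}]\big\rangle
 \ge-\av{z\,(4\varepsilon z+2\varepsilon^2n+\varepsilon^3)}\ge-9\varepsilon .
\]

Finally we bound $\av{Rjn}$ from below. We have $z+n\le4$ on $[0,1]$, and
$z+n\ge0.7\min(x,1)$ everywhere. Hence $w\ge c$ on $[0,1]$, and
$\av{z^2}\ge c$. Now (\ref{mom}) gives $a(0)\ge c$ and $j(0)\ge c$. Recall that
$a_x=-az$, that $j_x\ge-zj$, and that $z\le2x$ on $[0,1]$. On an interval
$[0,x_*]$ of fixed length we thus have $-\omega\ge c$ and $j\ge c$. There
$wR=-\int_0^x\omega w\ge cx$ and $n\ge x/5$. So $\av{Rjn}\ge c$, with $c$
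independent of $\varepsilon$.

For small $\rho$ it follows that $\av\Omega>0$. This proves (\ref{cross}) and
excludes the gap.

\bigskip
Only the three supports listed in the Theorem can therefore occur. We now show
that each occupies a single range of temperatures.

Fix $\rho$, and let $\mathcal S_i$ be the set of $S>0$ for which the support
has at most $i$ points. By uniqueness and compactness, the minimizer rescaled
to $[0,1]$ depends continuously on $S$. By (a), so do $G$ and $\Lambda$,
uniformly in $s/S$. Thus $\mathcal S_1$ and $\mathcal S_2$ are closed in
$(0,\infty)$. By (\ref{m}) and (\ref{high}),
\[
 (0,3.5L]\subset\mathcal S_1\subset(0,4.1L],\qquad
 (0,3L\rho^{-1/50}]\subset\mathcal S_2 .
\]
At a boundary point of $\mathcal S_1$ we have $m=1$, and by continuity $G$ has
a second global minimum $s_1\in I_+$. A boundary point of $\mathcal S_2$ is a
limit of values of $S$ for which the support in $I_+$ is a proper interval. On
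that interval $\Lambda=1$, by (\ref{opt}). So at the boundary point the upper
atom $s_1$ has $\Lambda(s_1)=1$, and $m\le\rho^{1/100}$. {\em We show that each
of these two situations occurs for at most one $S$.}

In both situations, and throughout $\mathcal S_2\setminus\mathcal S_1$, the
measure has masses $m$ and $1-m$ at global minima $s_0\in I_-$ and $s_1\in I_+$
of $G$. Put $\theta_0=m^2s_0$ and $v=m^2(s_1-s_0)$. Let $\E_0$ average over
$y=y_0+\sqrt{\theta_0}\,\xi_0$, and define
\[
 \mathcal T[f](y)=\int(1+e^{y'/m})^mf(y'/m)\,\mathcal N_v(y'-y+v/2)\,dy',
 \qquad Z=\mathcal T[1].
\]
By (\ref{opt}), the quantities $t_0=s_0/S$, $r=1-s_1/S$ and $\Theta$ are the
following functions of $(y_0,\theta_0,v,m)$:
\[
 t_0=\frac1\rho\,\E_0\frac{Z_y^2}{Z^2},\qquad
 r=\frac1\rho\,\E_0\frac{\mathcal T[\ell']}Z,\qquad
 \Theta=\frac v{1-t_0-r}.
\]
For two atoms the functional is
\[
 P=\frac{\E_0\ln Z-\rho y_0}m+\frac{\rho S}4\big[m(1-t_0)^2+(1-m)r^2\big].
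\]
Its derivative in $m$ at fixed $h,s_0,s_1$ vanishes by (c), because
$G(s_0)=G(s_1)$. This holds also at $m=1$, as a one-sided derivative. We obtain
the system
\begin{equation}\label{sys}
 \begin{gathered}
 \E_0(Z_y/Z)=\rho,\qquad \theta_0=t_0\Theta,\\
 (1-2\theta_0\partial_{\theta_0}-2v\partial_v-m\partial_m)\,\E_0\ln Z-\rho y_0
 =\tfrac14\rho v\,(1-t_0+r).
 \end{gathered}
\end{equation}

Use the coordinates $(y_0,\ln\theta_0,v,\ln m)$. By (\ref{y0}), (\ref{m}) and
the estimate of $s_0$, our solutions lie in the convex box
\[
 |y_0+L|\le1,\qquad \theta_0\le\rho^{1/2},\qquad 3L\le v\le5L,\qquad m\le1 .
\]
Let $\mathcal O$ stand for any function that is $O(\rho^c)$ on this box
together with its first derivatives in these coordinates.

With $x=y'/m$ we have $(1+e^x)^m=e^{\max(y',0)}e^{m\psi(-|x|)}$ and
$|x|\ge|y'|$. It follows that the two functions
\[
 1+e^{y'}-(1+e^x)^m,\qquad (1+e^x)^m\ell'(x)
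\]
are $O(e^{3y'/4})$, and so is each of their derivatives in $\ln m$ at fixed
$y'$. Thus (\ref{smooth}) bounds $1+e^y-Z$ and $\mathcal T[\ell']$, with their
derivatives in $y,v,\ln m$. We also have $Z\ge1$ and
$\theta_0\partial_{\theta_0}\E_0f=\half\theta_0\E_0f_{yy}$. Therefore
\[
 \E_0(Z_y/Z)=e^{y_0}(1+\mathcal O),\qquad
 t_0=e^{2y_0+L}(1+\mathcal O),\qquad r=\mathcal O .
\]
In the same way, the left side of the last equation in (\ref{sys}) is
$e^{y_0}-\rho y_0+\rho\,\mathcal O$. Successive substitution turns (\ref{sys})
into
\begin{equation}\label{fix}
 y_0=-L+\mathcal O,\qquad v=4L+4+\mathcal O,\qquad
 \ln\theta_0=\ln[\rho(4L+4)]+\mathcal O .
\end{equation}
The right-hand sides have Lipschitz constant $O(\rho^c)$. With $m=1$ there is
at most one solution, and it determines $S=\Theta$. Hence $\mathcal S_1$ has
exactly one boundary point, and
\[
 \mathcal S_1=(0,S_K],\qquad S_K=4L+4+O(\rho^c).
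\]

For the second transition, restrict the box to $m\le\rho^{1/100}$. We have
\[
 \Lambda(s_1)=\frac\Theta{\rho m^2}\,\E_0\frac{\mathcal T[\ell'^2]}Z .
\]
Substitute $y'=mx$ and put $d=mx-\sqrt{\theta_0}\,\xi_0$. The expectation
becomes
\[
 m\,\mathcal N_v(v/2-y_0)\;\E_0\int\ell'(x)^2\,
 \frac{(1+e^x)^m\,e^{-(1/2-y_0/v)d-d^2/2v}}Z\,dx .
\]
The fraction differs from $1$ by $O(\rho^ce^{|x|+K|\xi_0|})$, and its first
derivatives obey the same bound. Since $\ell'^2\le e^{-2|x|}$ and
$\int\ell'^2dx=1/6$, equation (\ref{fix}) gives
\begin{equation}\label{rep}
 \Lambda(s_1)=\frac{m_G}m\,(1+\mathcal O),\qquad
 m_G=\frac{4L+4}{6\rho}\,\mathcal N_{4L+4}(3L+2).
\end{equation}

The condition $\Lambda(s_1)\le1$ now bounds $m$ from below. As $S=\Theta/m^2$,
the set $\mathcal S_2$ is bounded. At a boundary point, (\ref{rep}) adds to
(\ref{fix}) the equation $\ln m=\ln m_G+\mathcal O$. The four equations again
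have at most one solution. Hence $\mathcal S_2=(0,S_G]$, with $S_G>S_K$.

It remains to evaluate the temperatures, using
$T=\sqrt{\rho/S}=m\sqrt{\rho/\Theta}$. The value of $S_K$ gives the first
formula in (\ref{temps}). The second follows from (\ref{rep}) and
\[
 \frac{(3L+2)^2}{8(L+1)}=\frac{9L}8+\frac38+\frac1{8(L+1)} .
\]
For $T<T_K$, the estimates of the mass and of $F$ follow from (\ref{m}), and
from (\ref{val}) with its matching upper bound. In that range $\Theta>4L$, so
(\ref{gb}) with $\lambda=1/4$ gives $1-q_1/\rho=O(\rho^{1/8})$. The proof of
the Theorem is complete.

\bigskip
Two thermodynamic consequences follow. The first concerns the ground state. Our
estimate of $F$ is uniform in temperature, so the ground state energy per site
is $-\rho\sqrt\eta\,(1+O(\rho^c))$.

The second concerns the liquid--gas transition of \cite{R1}. At chemical
potential $g$ the equilibrium densities maximize $F(\beta,\rho)+\beta g\rho$
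\cite{P1}. For small $\rho$ and $T<T_K(\rho)$, the Theorem gives
\[
 F(\beta,2\rho)=(2\sqrt2+o(1))\,F(\beta,\rho)>2F(\beta,\rho),
\]
while $F(\beta,0)=0$. So $\rho$ is a maximizer for no value of $g$. The
maximizers tend to $0$ as $g\to-\infty$ and to $1$ as $g\to+\infty$, and must
therefore jump across $\rho$. The first-order transition found in the RS
approximation is thus present in the exact solution at all low temperatures.
The glasses described here lie inside its density jump. They are the
equilibrium states when the number of particles is held fixed.

We close by comparing with other models. The support of the SK Parisi measure
is always connected \cite{L1,L2}. The dilute lattice gas has the same pair
couplings, yet it follows the sequence that Gardner predicted for interactions
of three or more spins \cite{Ga,Z}. Local stability gives no warning of its
first transition. By (\ref{low}), the de Almeida--Thouless parameter \cite{AT}
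is $\Lambda(s_0)=O(\rho L)$ at $T_K$, far below its critical value $1$.

Our result also explains why the small-density calculation of \cite{EKPZ} finds
a stable 1RSB phase. That limit is taken at fixed $T/T_K$, whereas $T_G/T_K$ is
of order $\rho^{1/8}\sqrt L$ and tends to zero. The full RSB phase shrinks on
this scale, but it is present at every $0<\rho<\rho_0$. We have not estimated
$\rho_0$. Intermediate densities, including the neighbourhood of the
liquid--gas critical point, are outside the scope of the Theorem.

\begin{thebibliography}{99}
\bibitem{R1} F. M. Russo, {\em On lattice gas models for disordered systems},
arXiv:cond-mat/9710334.
\bibitem{SK} D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. {\bf 35}
(1975) 1792.
\bibitem{R2} F. M. Russo, {\em Lattice gas analogue of SK model: a paradigm for
the glass transition}, arXiv:cond-mat/9711013.
\bibitem{P1} D. Panchenko, {\em Free energy in the generalized
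Sherrington--Kirkpatrick mean field model}, Rev. Math. Phys. {\bf 17} (2005)
793.
\bibitem{P2} D. Panchenko, {\em Free energy in the mixed $p$-spin models with
vector spins}, Ann. Probab. {\bf 46} (2018) 865.
\bibitem{GJS} D. Gamarnik, A. Jagannath and S. Sen, {\em The overlap gap
property in principal submatrix recovery}, arXiv:1908.09959.
\bibitem{St} M. Stojnic, {\em RDT based upper bounds on the largest average
submatrix values}, arXiv:2609.18312.
\bibitem{EKPZ} V. Erba, F. Krzakala, R. P\'erez Ortiz and L. Zdeborov\'a,
{\em Statistical mechanics of the maximum-average submatrix problem},
arXiv:2303.05237.
\bibitem{De} B. Derrida, Phys. Rev. B {\bf 24} (1981) 2613.
\bibitem{L1} P. Lopatto, {\em Full replica symmetry breaking in the
Sherrington--Kirkpatrick model}, arXiv:2607.11756.
\bibitem{L2} P. Lopatto, {\em Parisi measure of the Sherrington--Kirkpatrick
model with external field}, arXiv:2610.00127.
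\bibitem{Z} Y. Zhou, {\em On the Gardner transition in the Ising pure $p$-spin
glass II}, arXiv:2608.06523.
\bibitem{AC1} A. Auffinger and W.-K. Chen, {\em On properties of Parisi
measures}, Probab. Theory Relat. Fields {\bf 161} (2015) 817.
\bibitem{AC2} A. Auffinger and W.-K. Chen, {\em The Parisi formula has a unique
minimizer}, Commun. Math. Phys. {\bf 335} (2015) 1429.
\bibitem{Ch} W.-K. Chen, {\em Variational representations for the Parisi
functional and the two-dimensional Guerra--Talagrand bound}, Ann. Probab.
{\bf 45} (2017) 3929.
\bibitem{JT} A. Jagannath and I. Tobasco, {\em Some properties of the phase
diagram for mixed $p$-spin glasses}, Probab. Theory Relat. Fields {\bf 167}
(2017) 615.
\bibitem{EN} R. S. Ellis and C. M. Newman, J. Differential Equations {\bf 30}
(1978) 365.
\bibitem{Ga} E. Gardner, Nucl. Phys. B {\bf 257} (1985) 747.
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A {\bf 11} (1978)
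983.
\end{thebibliography}

\end{document}
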